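# Exact light-induced criticality and diffusion in a modulated 1D quasicrystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliptically polarized driving of an Aubry–André–Harper chain was recently reported to induce a critical phase. The supporting theory is first order in the inverse drive frequency, and the omitted terms bridge the vanishing bonds on which criticality depends. We treat the exact dynamics of the infinite chain. At high frequency, for most amplitudes in the predicted window, we prove that the entire quasienergy spectrum is singular continuous with dimension at most 1/2, and that transport is at most diffusive for all times. We then add sign flips that give the drive two glide symmetries. Criticality now holds for almost every pair of amplitudes, with no tuning to Bessel zeros, and the mean square displacement grows as $t^{1+o(1)}$.

---

Periodic driving offers a way to create critical matter, which is neither localized nor ballistic. Building on Ref. [2], Bai, Dardia, Shimasaki and Weld [1] applied dipolar and phasonic modulation to a bichromatic lattice and observed anomalous transport under elliptical polarization. To first order in $1/\omega$, their effective Hamiltonian is the extended Harper model [3], whose hopping comes arbitrarily close to zero along the chain. Such weak bonds rule out extended states [8].

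The static model is well understood. In its critical phase the spectrum is singular continuous for almost every phase [4] and has Hausdorff dimension at most 1/2 [5]. For the critical Harper chain, which is equivalent to a chain with purely sinusoidal hopping, Li and You [6] recently proved diffusive spreading for almost every incommensurate ratio.

These results require nearest-neighbor hopping, so they do not cover the driven chain. Its exact Floquet Hamiltonian has hopping of unbounded range, and long-range couplings can destroy critical states [7]. Here we show that light-induced criticality survives to all orders, and we give a drive for which the transport exponent can be determined exactly.

With $\hbar=1$ and $u=\omega t$, the Hamiltonian is

$$H(t)=\sum_j\Big[f(u)\,c_j^\dagger c_{j+1}+g(u)\,e^{i(2\pi\beta j+\kappa)}n_j\Big]+\text{h.c.}$$

The *sinusoidal drive* of Ref. [1] is

$$f=-Je^{iK_0\sin u},\qquad g=\tfrac12\Delta\, e^{i\varphi_0\cos u},\qquad J,\Delta>0 .$$

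Write $\|x\|$ for the distance from a real number $x$ to $\mathbb Z$. We assume that $\beta$ is of Roth type, meaning $\|j\beta\|\ge c_\epsilon j^{-1-\epsilon}$ for all $j\ge1$ and $\epsilon>0$. This holds for almost every $\beta$ and for every algebraic irrational. Transport is measured with the exact propagator $U$:

$$m(t)=\int_0^{2\pi}\frac{d\kappa}{2\pi}\sum_j j^2\,|\langle j|U(t,0)|0\rangle|^2 .$$

Up to a sign, the light-induced tunneling scale of Ref. [1] is

$$J_{\rm EP}=\frac{4J\Delta\sin\pi\beta}{\omega}\sum_{n\ge0}\frac{(-1)^n}{2n+1}\mathcal J_{2n+1}(K_0)\,\mathcal J_{2n+1}(\varphi_0).$$

When $K_0$ and $\varphi_0$ are near the first zero of $\mathcal J_0$, the first term dominates this series. We can then use

$$a=J\mathcal J_0(K_0)/J_{\rm EP},\qquad b=-\Delta\mathcal J_0(\varphi_0)/2J_{\rm EP}$$

as coordinates. First-order theory predicts criticality in the square $|a|,|b|<1$. Our first result confirms this on most of the square.

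**Theorem 1.** *For the sinusoidal drive, there is a subset of the square whose area tends to zero as $\omega\to\infty$, outside which the following hold.*

1. *The quasienergy spectrum has zero Lebesgue measure and upper box dimension at most $1/2$.*
2. *It is purely singular continuous for every $\kappa\notin\pi(\mathbb Z+\beta\mathbb Z)$.*
3. *$m(t)\le t^{1+o(1)}$ as $t\to\infty$.*

Two restrictions remain. The square has width $O(1/\omega)$ in $K_0$ and $\varphi_0$, and we discard amplitudes at which the two hopping zeros resonate. Symmetry removes both. Define the *glide drive* by

$$f=-J\,\mathrm{sgn}(\cos u)\,e^{iK_0\sin u},\qquad g=\tfrac12\Delta\,\mathrm{sgn}(\sin u)\,e^{i\varphi_0\cos u}.$$

Each sign flip is a jump by $\pi$ of the dipolar or phasonic phase. The time-averaged Hamiltonian now vanishes at all amplitudes, and the tunneling scale is

$$J_{\rm GL}=\frac{4J\Delta\sin\pi\beta}{\pi\omega}\,S,\qquad S=\iint_{0<u<v<\pi/2}\cos(K_0\sin u)\cos(\varphi_0\cos v)\,du\,dv .$$

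The function $S$ is real analytic and is positive for $|K_0|,|\varphi_0|\le\pi/2$. It therefore vanishes only on a closed set of zero area.

**Theorem 2.** *For the glide drive with $S\ne0$ and all sufficiently large $\omega$, the following hold.*

1. *The quasienergy spectrum has zero Lebesgue measure and upper box dimension at most $1/2$.*
2. *It is purely singular continuous for every $\kappa$.*
3. *For each $\epsilon>0$ there is a constant $C$, independent of $\omega$, such that whenever $|J_{\rm GL}|t\ge C$,*

$$C^{-1}|J_{\rm GL}t|^{1-\epsilon}\le m(t)\le C\,|J_{\rm GL}t|^{1+\epsilon}.$$

The frequency threshold is locally uniform in $J,\Delta,K_0,\varphi_0$, so this is an open phase in these parameters. The natural rate $|J_{\rm GL}|$ is proportional to $\Delta$, in line with the enhancement of transport seen in Ref. [1]. The theorem also includes the golden mean and the other ratios of bounded type, which the static theorem of Ref. [6] excludes.

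The mechanism has three parts.

- At each nonresonant energy, a local change of basis removes all long-range hopping exactly. The reflection symmetries of the drive keep the zeros of the remaining hopping real. For the glide drive, Kramers degeneracy pins them at fixed phases.
- A bond of strength $1/L$ occurs about every $L$ sites and transmits at most about $t/L$ states in time $t$. This bounds transport from above.
- The Kramers pairs split linearly in $\kappa$, and a sum rule fixes the total splitting. This bounds transport from below.

We work in the rotation algebra, as in Ref. [9]. Estimates across weak bonds, differentiation at a vanishing bond, and sampling along orbits also appear in the static analysis of Ref. [6]. The exclusion of eigenvalues adapts the Wronskian arguments of Refs. [4, 10]. The new ingredients are the exact reduction, the removal of resonances over the whole spectrum, and a lower bound that needs no exact solvability.

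In summary, the polarization-induced critical phase is a property of the exact Floquet operator, and glide symmetry frees it from amplitude tuning. The results concern non-interacting particles and ideal sign flips. Our frequency threshold is not explicit, so we do not claim that it is met at the experimental $\omega\approx9.8J$. We do not compute eigenstate dimensions $D_q$. For the sinusoidal drive, a diffusive lower bound and the behavior at the discarded amplitudes remain open. The subdiffusive width reported in Ref. [1] comes from fitting the central peak, which is a different observable from $m(t)$.

## Appendix A: Covariant operators and the Floquet Hamiltonian

Set $\alpha=2\pi\beta$ and let $e_n$ be the site basis. All our operators have the form

$$A(\kappa)_{mn}=A_{n-m}\big(\kappa+\tfrac{m+n}{2}\alpha\big),\qquad A_k(\theta)=\sum_lA_{kl}e^{il\theta}.$$

Equivalently, $A=\sum A_{kl}w_{kl}$, where

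$$w_{kl}w_{k'l'}=e^{i\alpha(kl'-lk')/2}w_{k+k',l+l'},\qquad w_{kl}^*=w_{-k,-l}.$$

The $w_{kl}$ generate the irrational rotation algebra. It is simple, so the operator norm $\|A\|$ and the spectrum do not depend on $\kappa$. Put

$$\|A\|_2^2=\sum|A_{kl}|^2=\int\|A(\kappa)e_0\|^2\frac{d\kappa}{2\pi},$$

and note that $\|BAC\|_2\le\|B\|\|A\|_2\|C\|$. The derivations $\partial_1$ and $\partial_2$ multiply $A_{kl}$ by $ik$ and $il$. Thus $\partial_2=\partial_\kappa$ and $m(t)=\|\partial_1U(t,0)\|_2^2$. Aubry duality $A\mapsto\hat A$, given by $w_{kl}\mapsto w_{l,-k}$, preserves both norms and exchanges the derivations up to sign.

**Symmetries.** Let $\varsigma=1$ for the sinusoidal drive and $\varsigma=-1$ for the glide drive. Define antilinear automorphisms by

$$\Theta_1w_{kl}=\varsigma^kw_{-k,l},\qquad \Theta_2w_{kl}=\varsigma^lw_{k,-l}.$$

Duality exchanges them. Since $H=fw_{10}+gw_{01}+\text{h.c.}$, we have $\Theta_1H(u)=H(\pi-u)$ and $\Theta_2H(u)=H(-u)$.

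Let $F$ be the one-period propagator centered at $u=\pi/2$ or at $u=0$. Then $\Theta_1$ or $\Theta_2$, respectively, reverses the time ordering and sends $F$ to $F^{-1}$. It therefore fixes $H_F=(i\omega/2\pi)\log F$.

**Expansion.** For any fixed $\nu$, consider the Banach algebra with norm $\sum|A_{kl}|e^{\nu(|k|+|l|)}$. There $F=1+O(1/\omega)$, so the Dyson and logarithm series converge. For both drives $\langle H\rangle=O(1/\omega)$, where brackets denote the period average. Using $[w_{k0},w_{0l}]=2i\sin(kl\pi\beta)w_{kl}$, we obtain

$$H_F=\langle H\rangle+\frac{2\sin\pi\beta}{\omega}\sum_{k,l=\pm1}kl\,\langle f_k\Gamma_l\rangle\,w_{kl}+O(\omega^{-2}).$$

Here $\Gamma$ is the zero-mean antiderivative of $g-\langle g\rangle$. The subscript $+1$ denotes the function and $-1$ its complex conjugate.

For the sinusoidal drive, the Jacobi–Anger expansion gives

$$kl\langle f_k\Gamma_l\rangle=-\langle\mathrm{Im}f\;\mathrm{Im}\Gamma\rangle=\frac{\omega J_{\rm EP}}{4\sin\pi\beta}.$$

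For the glide drive, the two reflections give $\langle f_k\Gamma_l\rangle=\langle\mathrm{Re}f\;\mathrm{Re}\Gamma\rangle=J\Delta S/\pi$.

Dividing $H_F$ by $J_{\rm EP}$ or $J_{\rm GL}$ gives $h=h_0+O(1/\omega)$, with $h_0$ tridiagonal:

| Drive | Hopping $(h_0)_1$ | Potential $(h_0)_0$ | Symmetry $\Theta$ of $h$ |
|---|---|---|---|
| sinusoidal | $\cos\theta-a$ | $-2b\cos\theta$ | $\Theta_2$ |
| glide | $i\sin\theta$ | $0$ | $\Theta_1$ |

The last column fixes the time origin used for $h$. In both cases $\|h\|<7$. By the implicit function theorem, the expansion is holomorphic and uniform for bounded complex $a,b$.

Let $h'$ be the operator obtained from the other time origin. It has the other symmetry, and it is conjugate to $h$ by a propagator with bounded derivatives. Its dual $\hat h'$ has the same symmetry as $h$, and the same leading form with $a$ and $b$ exchanged. For the glide drive we also change its sign. We call this operator *the dual of $h$*. Every construction below applies to it as well.

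**Time averages.** Put $\ell_j(t)=\|\partial_je^{-ith}\|_2$. The micromotion has bounded derivatives, so

$$\sqrt{m(t)}=\ell_1(|J_\bullet|t)+O(1),$$

where $J_\bullet$ is $J_{\rm EP}$ or $J_{\rm GL}$. With $G=(h-E-i\eta)^{-1}$, Plancherel's theorem gives

$$\bar m_j(\eta):=2\eta\int_0^\infty e^{-2\eta t}\ell_j(t)^2\,dt=\frac\eta\pi\int\|\partial_jG\|_2^2\,dE .$$

We write $X\lesssim Y$ if $X\le C_\epsilon\eta^{-\epsilon}Y$ for every $\epsilon>0$.

It suffices to estimate $\bar m_1$, as in Ref. [6]. Let $\rho$ be the spectral measure of $[h,\cdot\,]$ in the vector $\partial_1h$. Then

$$\ell_1(t)^2=\int\frac{4\sin^2(\lambda t/2)}{\lambda^2}\,d\rho,\qquad \bar m_1(\eta)=\int\frac{2\,d\rho}{\lambda^2+4\eta^2}.$$

Splitting the integrals at $|\lambda|=1/t$ gives, for $\eta<1/t$,

$$c\,t^2\eta^2\big[\bar m_1(\eta)-C\bar m_1(1/t)\big]\le\ell_1(t)^2\le C\bar m_1(1/t).$$

Thus $\bar m_1\lesssim1/\eta$ yields the upper bounds in both theorems. If also $\bar m_1\gtrsim1/\eta$, taking $\eta=t^{-1-\delta}$ with $\delta>0$ arbitrary yields the lower bound in Theorem 2.

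## Appendix B: Exact reduction to nearest-neighbor hopping

Let $p=(z,a,b)$ range over a complex polydisc $\mathcal D$ with real center. For the glide drive, $p=z$. For the sinusoidal drive, fix $\gamma>0$ and keep $a,b$ in a small neighborhood of $[-1+\gamma,1-\gamma]$. Constants may depend on $\beta$ and $\gamma$.

For holomorphic families define

$$|A|_\mu=\sum_ke^{\mu|k|}\sup_{|\mathrm{Im}\,\theta|<1,\;p\in\mathcal D}|A_k(\theta,p)|,\qquad A^\sharp(p)=A(\bar p)^*,$$

and extend $\Theta$ by conjugating $p$ in the same way. This norm is submultiplicative, because

$$(AB)_k(\theta)=\sum_{l+l'=k}A_l(\theta-l'\alpha/2)\,B_{l'}(\theta+l\alpha/2).\tag{B1}$$

We use $\mu\in[\mu_0,\mu_0+1]$, where $\mu_0\ge2$ is fixed below.

A *normal form with error $\varepsilon$* is an identity

$$A^\sharp(h-z)A=D+R,\qquad |R|_\mu\le\varepsilon .$$

Here $D$ is tridiagonal, $D$ and $R$ are invariant under $\sharp$ and $\Theta$, and $A-1$ and $D-(h_0-z)$ are small.

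By Rouché's theorem, the hopping $c=D_1$ has two simple zeros $\theta_\pm(p)$ per period in the strip, and they are holomorphic in $p$. By the maximum principle,

$$|c(\theta)|\asymp\Big|\sin\frac{\theta-\theta_+}{2}\,\sin\frac{\theta-\theta_-}{2}\Big| .$$

For the sinusoidal drive, symmetry gives $c(\theta,p)=\overline{c(\bar\theta,\bar p)}$, so the zeros are real for real $p$. For the glide drive, symmetry makes $c$ odd in $\theta$, so the zeros are exactly $0$ and $\pi$.

Put $\psi=(\theta_+-\theta_-)/2\pi$. We call the normal form *$N$-nonresonant* if

$$\|j\beta\pm\mathrm{Re}\,\psi(p)\|\ge r:=N^{-20}\qquad\text{for }1\le j\le N,\ p\in\mathcal D .$$

**Lemma 1.** *Let $N$ be large. An $N$-nonresonant normal form with error $\varepsilon\le r^{20}$ can be improved to one with error $e^{-\sqrt N}$. In the process $\mu$ decreases by at most $1/\log N$, and $A$ and $D$ change by at most $\varepsilon^{4/5}$.*

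*Proof.* We first show that for any real $x$ and any $M$ consecutive integers $j$,

$$\prod_j\|x+j\beta\|\ge C^{-M}\min_j\|x+j\beta\|.\tag{B2}$$

Choose consecutive continued-fraction denominators $q\le M<q'$. Split the integers into at most $2M/q$ blocks of length at most $q$. Within a block the points $x+j\beta$ are $1/2q$-separated. Omitting the one nearest to $0$, their product is therefore at least $(4e)^{-q}$. All $M$ points are $\|q\beta\|$-separated, so every omitted factor except the smallest is at least $\|q\beta\|/2\ge C^{-q}$. This proves (B2).

Next we find $Y$ such that $R^{\le N}+Y^\sharp D+DY$ is tridiagonal, where $R^{\le N}$ keeps the diagonals $|k|\le N$. Put $Z=Y^\sharp$, and take $Y_0=0$ and $Y_l=0$ for $|l|\ge N$. The functions $Y_l$ and $Z_l$ with $l\ge1$ can be chosen independently. By (B1), diagonal $l+1\ge2$ vanishes when

$$c(\theta-l\alpha/2)\,Y_l(\theta+\alpha/2)+c(\theta+l\alpha/2)\,Z_l(\theta-\alpha/2)=\Phi_l(\theta).\tag{B3}$$

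Here $\Phi_l$ is $-R_{l+1}$ plus bounded multiples of shifts of $Y_{l+1},Y_{l+2},Z_{l+1},Z_{l+2}$. The negative diagonals then vanish by $\sharp$-invariance.

We solve (B3) downward from $l=N-1$. At the two zeros of $c(\theta+l\alpha/2)$, the other coefficient has modulus at least $d_l/C$, where

$$d_l=\|l\beta\|\;\|l\beta+\mathrm{Re}\,\psi\|\;\|l\beta-\mathrm{Re}\,\psi\|.$$

Choose $Y_l$ in the span of $1$ and $e^{i\theta}$ so that (B3) holds at these two points. Then $Z_l$ is obtained by division and is holomorphic. By the maximum principle, both are bounded by $C\sup|\Phi_l|/d_l$.

Iterating this bound and applying (B2) three times gives

$$\sup|Y_l|+\sup|Z_l|\le Cr^{-3}\sum_{k>l}C_1^{\,k-l}\sup|R_k| ,$$

with $C_1$ independent of $\mu$. Fix $\mu_0$ so that $e^{\mu_0}\ge2C_1$. Then $|Y|_\mu\le Cr^{-3}\varepsilon$. Replacing $Y$ by $(Y+\Theta Y)/2$ preserves both the bound and the tridiagonal property.

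Now replace $A$ by $A(1+Y)$. The new remainder is

$$R-R^{\le N}+Y^\sharp R+RY+Y^\sharp(D+R)Y .$$

At weight $\mu-N^{-1/3}$, its norm is at most $e^{-N^{2/3}}\varepsilon+Cr^{-6}\varepsilon^2$. This is at most $\varepsilon^{3/2}$ as long as $\varepsilon\ge e^{-\sqrt N}$. Hence $O(\log N)$ repetitions suffice. The total change is $O(r^{-3}\varepsilon)\ll r$, so nonresonance persists throughout with $r/2$ in place of $r$. ∎

Start from $A=1$ and $D=h_0-z$, with error $\varepsilon_0=O(1/\omega)$. Let $N_1$ be a power of two of order $\varepsilon_0^{-1/1000}$, and put

$$N_{s+1}=N_s^{10},\qquad r_s=N_s^{-20},\qquad \varepsilon_s=e^{-\sqrt{N_s}} .$$

Then $\varepsilon_{s-1}\le r_s^{20}$. Under $N_s$-nonresonance, stage $s$ lowers the error from $\varepsilon_{s-1}$ to $\varepsilon_s$. The total loss in $\mu$ is less than $1$, and the total change in $A$ and $D$ is at most $\varepsilon_*:=C\varepsilon_0^{3/4}$.

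**Glide drive.** Take $\mathcal D=\{|z|<40\}$. Since $\|j\beta\pm\frac12\|\ge\frac12\|2j\beta\|$, every stage succeeds. The limit is a normal form with $R=0$.

**Sinusoidal drive.** Divide real $(E,a,b)$ space into nested half-open cubes of side $r_s$, where $r_0$ is a small fixed power of two. Attach to each cube the concentric polydisc of radius $100r_s$.

All stage-0 cubes are called *good*. A stage-$s$ cube is good if its parent is good and the parent's normal forms, for $h$ and for its dual, are $N_s$-nonresonant on the polydisc of the smaller cube. Each good cube then carries both normal forms with error $\varepsilon_s$.

By Cauchy's estimate, stage $s$ changes the derivatives of $\theta_\pm$ on the half-size polydisc by $O(\varepsilon_{s-1}^{4/5}/r_s)=O(\varepsilon_{s-1}^{3/4})$. Hence on that polydisc

$$\theta_\pm=\pm\arccos a+O(\varepsilon_*)\quad\text{in }C^1.\tag{B4}$$

## Appendix C: Upper bounds on transport and on the spectrum

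**Lemma 2.** *If $A_{kl}=0$ unless $|k|,|l|\le M$, then $\|A\|\le C_\epsilon M^{1/2+\epsilon}\|A\|_2$.*

*Proof.* The large sieve inequality [11] states that a trigonometric polynomial $P$ of degree $M$ satisfies

$$\sum_j|P(x_j)|^2\le(2M+1+1/d)\int_0^1|P|^2$$

at $d$-separated points of $\mathbb R/\mathbb Z$. Any $M$ consecutive orbit points are $c_\epsilon M^{-1-\epsilon}$-separated. Applying the inequality to each $A_k$, we find that $M$ consecutive rows of $A(\kappa)$ have squared Hilbert–Schmidt norm at most $C_\epsilon M^{1+\epsilon}\|A\|_2^2$. Since $A(\kappa)$ is block tridiagonal in blocks of size $M$, the claim follows. ∎

The next lemma lets the amplitudes vary slowly with the energy, which Appendix D requires.

**Lemma 3.** *Suppose that the normal forms of Appendix B, for $h$ and its dual, have error at most $\eta$ on $\mathcal D$. Let $I$ be an interval with $\eta\le|I|\le16$. Let $p(z)=(z,a(z),b(z))$ be holomorphic and real for real $z$, with $|a'|+|b'|=O(\varepsilon_*)$. Assume that it maps $I+i[0,|I|]$ into the half-size polydisc. Put*

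$$G=\big(h(p(E))-E-i\eta\big)^{-1},\qquad \Sigma_\eta=\{E\in I:\mathrm{dist}(E,\mathrm{spec}\,h(p(E)))\le\eta\}.$$

*Then, with constants independent of $\omega$ and of the stage,*

$$\eta\int_I\|G\|_2^2\,dE\lesssim1,\qquad \eta\int_I\|\nabla G\|_2^2\,dE\lesssim\eta^{-1},\qquad |\Sigma_\eta|\lesssim\eta^{1/2}.$$

*Proof. Step 1: spectral weight near a weak bond.* For real $\xi$, evaluate the operators at the phase

$$\kappa(z)=\theta_+(p(z))-\alpha/2+\xi .$$

The bond $(0,1)$ is then offset by $\xi$ from a hopping zero. The resulting family $h_*(z)$ is holomorphic and is self-adjoint for real $z$. By (B4), $\|h_*'\|\le1/4$. For the glide drive $h_*$ is constant.

Put $G_*(z)=(h_*(z)-z)^{-1}$. Since $\|h_*(E+iy)-h_*(E)\|\le y/4$, we have

$$\|G_*\|\le2/y,\qquad \mathrm{Im}\langle e_n,G_*e_n\rangle\ge\tfrac34\,y\,\|G_*e_n\|^2 .$$

At $y=\eta$, the resolvent identity gives $\|Ge_n\|\le2\|G_*e_n\|$. Deform the integral of $\langle e_n,G_*e_n\rangle$ over $I+i\eta$ onto the other three sides of the rectangle of height $|I|$. This gives

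$$\eta\int_I\|Ge_n\|^2\,dE\le C\log(2+1/\eta),\tag{C1}$$

uniformly in $n$ and $\xi$. Averaging over $\xi$ proves the first bound.

*Step 2: transmission through the bond.* Using the normal form at real $E$, put $\tilde G=A^{-1}G(A^*)^{-1}$. Then $\tilde G^{-1}=D+R-i\eta A^*A$. Let $P$ project onto the sites $n\ge1$.

If $|\xi|\le\delta$ and $\delta\ge\eta$, the entries of $[P,\tilde G^{-1}]$ are bounded by $C\delta e^{-|m|-|n|}$. We use $[P,\tilde G]=-\tilde G[P,\tilde G^{-1}]\tilde G$, the normality of $G$, and the exponential decay of $A^{-1}$. These give

$$\|[P,\tilde G]\|_{\rm HS}^2\le\|[P,\tilde G]\|\,\|[P,\tilde G]\|_{\rm tr}\le\frac{C\delta}{\eta}\sum_ne^{-|n|}\|Ge_n\|^2 .\tag{C2}$$

*Step 3: the second moment.* By Dirichlet's theorem and the Roth condition, any $L$ consecutive orbit points are $C_\epsilon L^{-1+\epsilon}$-dense. Take $\delta=\max(C_\epsilon L^{-1+\epsilon},\eta)$.

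On the $k$th diagonal, $|k|$ entries straddle the bond, and their arguments are consecutive orbit points. If $|k|\ge L$, these arguments cover the circle as $\xi$ runs over $[-\delta,\delta]$. By (C1) and (C2),

$$\eta\int_I\sum_{|k|\ge L,\;l}|\tilde G_{kl}|^2\,dE\le\frac{\eta}{2\pi}\int_I\int_{-\delta}^{\delta}\|[P,\tilde G]\|_{\rm HS}^2\,d\xi\,dE\lesssim\frac{\delta^2}{\eta}.$$

Multiply by $2L$ and sum over $L\le\eta^{-1}\log^2\eta$. Larger $L$ are negligible by the Combes–Thomas bound $\sup_\theta|\tilde G_k(\theta)|\le C\eta^{-1}e^{-c\eta|k|}$. We obtain $\eta\int_I\|\partial_1\tilde G\|_2^2\,dE\lesssim1/\eta$.

Since $\|\partial_1G\|_2\le C(\|\partial_1\tilde G\|_2+\|G\|_2)$, the same bound holds for $G$. Applying the argument to the dual gives the bound for $\partial_2G$.

*Step 4: the spectrum.* Apply Lemma 2 to the Fourier modes up to $M=\eta^{-1/2}$ and to each dyadic shell beyond. This gives

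$$\|G\|^2\lesssim M\|G\|_2^2+M^{-1}\|\nabla G\|_2^2 .$$

The integral of the right side over $I$ is $\lesssim\eta^{-3/2}$. On $\Sigma_\eta$ we have $\|G\|^2\ge1/2\eta^2$, which proves the last bound. ∎

For the glide drive, take $I=[-8,8]$. Energies outside $I$ contribute $O(\eta)$ to $\bar m_j$, so $\bar m_1,\bar m_2\lesssim1/\eta$. The $\eta$-neighborhood of the spectrum has measure $\lesssim\eta^{1/2}$. This proves Theorem 2(1) and the upper bound in Theorem 2(3).

## Appendix D: Removing resonant amplitudes

Call $(a,b)$ *good* if every cube containing a point $(E,a,b)$ with $E\in\mathrm{spec}\,h(a,b)$ is good.

Suppose that $(a,b)$ is not good. Then some such point lies in a good stage-$s$ cube $Q$ and satisfies

$$\|j\beta\pm\psi(E,a,b)\|\le Cr_{s+1}\quad\text{for some }j\le N_{s+1},$$

either for $h$ or for its dual. We treat $h$ and fix $b$. For the dual, exchange $a$ and $b$.

By (B4), the exact resonance is a holomorphic curve $a=a(z)$. It is real for real $z$ and has $|a'|=O(\varepsilon_*)$. Let $I$ be the energy interval of $Q$, tripled in length. The curve is defined on $I+i[0,|I|]$ and stays in the half-size polydisc. Our point satisfies $|a-a(E)|\le Cr_{s+1}$. Therefore $E\in\Sigma_\eta$ for this curve, with $\eta=C'r_{s+1}\ge\varepsilon_s$.

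The $\eta$-neighborhood of any such $E$ lies in $\Sigma_{3\eta}$. By Lemma 3, these energies are covered by $\lesssim\eta^{-1/2}$ intervals of length $\eta$. Each interval excludes values of $a$ of total length $O(\eta)$. So each pair $(Q,j)$ excludes an area of at most $Cr_{s+1}^{2/5}$.

There are $O(r_s^{-3})$ cubes at stage $s$, so the total excluded area is at most

$$C\sum_{s\ge0}r_s^{-3}N_{s+1}r_{s+1}^{2/5}\le CN_1^{-7}+C\sum_{s\ge1}N_s^{-10}.$$

This tends to zero as $\omega\to\infty$. Letting $\gamma\to0$ sufficiently slowly extends the conclusion to the whole square.

Now fix a good $(a,b)$ and a small $\eta$. Choose $s\ge2$ with $\varepsilon_s\le\eta<\varepsilon_{s-1}$. Then

$$1/r_s=\big(\log(1/\varepsilon_{s-1})\big)^{400}\le\big(\log(1/\eta)\big)^{400}.$$

At most $O(1/r_s)$ stage-$s$ cubes meet $\mathrm{spec}\,h\times\{(a,b)\}$, and all of them are good. Apply Lemma 3, with constant amplitudes, to their tripled energy intervals. All other energies lie at distance at least $r_s$ from the spectrum and contribute $O(\eta r_s^{-3})$ to $\bar m_1$.

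Hence $\bar m_1\lesssim1/\eta$, and the $\eta$-neighborhood of the spectrum has measure $\lesssim\eta^{1/2}$. This proves Theorem 1(1) and 1(3).

## Appendix E: The diffusive lower bound

This appendix concerns the glide drive, with $I=[-8,8]$ and $z=E+i\eta$. We first show that $\partial_2G$ is large in operator norm, and then pass to the norm $\|\cdot\|_2$.

**Lemma 4.** *For $\eta\le1$ and large $\omega$, we have $\eta\int_I\|\partial_2G\|\,dE\ge c>0$.*

*Proof.* Take $\kappa=-\alpha/2$. By $\Theta_1$-invariance, $h(\kappa)$ commutes with the antiunitary map $e_n\mapsto(-1)^ne_{1-n}$, whose square is $-1$. Hence $e_0$ and $e_1$ have the same spectral measure, and

$$\|Ge_0\|=\|Ge_1\|=:x(E).$$

Use the exact normal form at complex $z$, and put $\tilde G=D^{-1}=A^{-1}G(A^\sharp)^{-1}$. At this phase $D$ commutes with $P$, so

$$(1-P)(\partial_2\tilde G)P=-c'(0)\,\tilde Ge_0\,e_1^*\tilde G,\qquad |c'(0)|\ge\tfrac12 .$$

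It follows that $\|\partial_2\tilde G\|\ge\frac12\|\tilde Ge_0\|\,\|\tilde G^*e_1\|$.

Each of the last two factors is at least $\frac12(x-x_1)$, where $x_1=\sum_nb_n\|Ge_n\|$. The weights $b_n\ge0$ bound the entries of $A^{-1}-1$ and $(A^\sharp)^{-1}-1$. They are independent of $E$, and their sum is $O(\varepsilon_*)$.

In $L^2(I,\eta\,dE/\pi)$, the spectral theorem gives $\|x\|^2\ge1/2$ and $\|x_1\|=O(\varepsilon_*)$. Thus $\eta\int_I\|\partial_2\tilde G\|\,dE$ is bounded below by a positive constant. Finally,

$$\|\partial_2\tilde G\|\le C\|\partial_2G\|+C\varepsilon_*/\eta ,$$

and the last term can be absorbed because $\varepsilon_*$ is small. ∎

**Lemma 5.** *Fix $n\ge1$. For small $\eta$ there is a function $\Lambda(E)$ such that*

$$\int_I\Lambda\,dE\lesssim\eta^{-3/n},\qquad \|\partial_2G\|\lesssim\Lambda^{1/2}\|\partial_2G\|_2+1 .$$

*Proof.* Put $B=\eta^{-1/n}$ and $\lambda=\log^2\eta$. For $0\le q\le n$ define

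$$\eta_q=B^{-q},\qquad G_q=(h-E-i\eta_q)^{-1},\qquad \sigma_q=\eta_q^2\|\nabla G_q\|_2^2 .$$

Lemma 3 gives $\int_I\sigma_q\,dE\lesssim1$. Also $\sigma_q\le C\eta^{-2}$ pointwise. Let $\varrho_0$ be a small constant and set

$$\varrho_{q+1}=\min\Big\{\frac{\varrho_q}{\lambda},\ \frac{B^{-3}}{1+\sigma_q}\Big\}.$$

Each $\varrho_q$ is at least a fixed power of $\eta$.

For $y\in\mathbb R^2$, let $A^y$ have coefficients $A_{kl}e^{ky_1+ly_2}$. We claim that

$$\|(h^y-E-i\eta_q)^{-1}\|\le3/\eta_q\quad\text{for }|y_1|,|y_2|\le\varrho_q .\tag{E1}$$

For $q=0$ this follows from a Neumann series.

Assume (E1) for $q$. Imaginary shifts of $y$ act isometrically, so the inverse is holomorphic and bounded on a complex strip. Cauchy's estimate gives

$$|(G_q)_{kl}|\le3\eta_q^{-1}e^{-\varrho_q(|k|+|l|)},\tag{E2}$$

and inside the strip the inverse equals $G_q^y$.

Let $M=\lambda/\varrho_q$ and $|y_1|,|y_2|\le\varrho_{q+1}\le1/M$. By (E2), the modes beyond $M$ contribute $O(\eta^{10})$ to $G_q^y-G_q$. On the remaining modes,

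$$|e^{ky_1+ly_2}-1|\le C\varrho_{q+1}(|k|+|l|).$$

Lemma 2 therefore gives

$$\eta_q\|G_q^y-G_q\|\lesssim M^{1/2}\varrho_{q+1}\sigma_q^{1/2}+\eta^{10}\le2B^{-3/2}.$$

For small $\eta$, the left side is consequently at most $1/2B$.

Now factor

$$h^y-E-i\eta_{q+1}=(h^y-E-i\eta_q)\big[1+i(\eta_q-\eta_{q+1})G_q^y\big].$$

At $y=0$ the bracket has an inverse of norm at most $B$, by the spectral theorem. By the preceding estimate, its inverse has norm at most $2B$ for all our $y$. Since $\|G_q^y\|\le3/2\eta_q$, this proves (E1) for $q+1$.

Take

$$\Lambda=\lambda/\varrho_n\le C\lambda^{n+1}B^3\sum_{q<n}(1+\sigma_q).$$

Its integral has the stated bound. By (E2) with $q=n$, the modes of $\partial_2G$ beyond $\Lambda$ are negligible. Lemma 2 bounds the rest. ∎

Lemmas 4 and 5 and the Cauchy–Schwarz inequality give

$$\eta^{-1}\lesssim\eta^{-3/2n}\Big(\int_I\|\partial_2G\|_2^2\,dE\Big)^{1/2}+1 .$$

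Since $n$ is arbitrary, $\bar m_2\gtrsim1/\eta$. Applying this to the dual gives $\bar m_1\gtrsim1/\eta$. Together with Appendix A, this completes Theorem 2(3).

## Appendix F: Absence of eigenvalues

The spectrum has measure zero, so it has no absolutely continuous part. It remains to exclude eigenvalues, and we may do so for $h'$.

Suppose that $E$ is an eigenvalue of both $h'(\kappa)$ and $h'(\kappa')$. We show that

$$\kappa'-\kappa\in\alpha\mathbb Z+2\pi\mathbb Z.\tag{F1}$$

At this energy the dual has an exact normal form $D$, whose hopping $c$ has a real zero. For the sinusoidal drive, it is the limit along the nested good cubes containing $(E,a,b)$.

Undo the duality, apply the inverse of the change of basis to the eigenvector, and take its Fourier series. This gives a nonzero $v\in L^2(\mathbb R/2\pi\mathbb Z)$ such that

$$\sum_{k=-1}^{1}e^{ik\kappa}D_k(x+k\alpha/2)\,v(x+k\alpha)=0 .$$

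Thus $y_n(x)=e^{in\kappa}v(x+n\alpha)$ solves $D(x)y=0$. By ergodicity, this sequence is nonzero for almost every $x$. The phase $\kappa'$ gives a second solution $y'$ in the same way.

The Wronskian $W=y_0y_1'-y_1y_0'$ is integrable in $x$. The recurrence shows that $|c(x+\alpha/2)W(x)|$ is invariant under $x\mapsto x+\alpha$, so it is constant. Since $1/|c|$ is not integrable, $W=0$ almost everywhere.

Therefore $y'(x)=\chi(x)y(x)$ for a measurable nonvanishing $\chi$. Shifting $n$ by one gives

$$\chi(x)=e^{i(\kappa'-\kappa)}\chi(x+\alpha).$$

So $\chi/|\chi|$ is an eigenfunction of the rotation by $\alpha$, which proves (F1).

For the sinusoidal drive, $\Theta_1$ makes $h'(\kappa)$ antiunitarily equivalent to $h'(-\kappa)$. By (F1), an eigenvalue then forces $\kappa\in\pi(\mathbb Z+\beta\mathbb Z)$. This proves Theorem 1(2).

For the glide drive, $\Theta_2$ makes $h'(\kappa)$ antiunitarily equivalent to $h'(\kappa+\pi)$. An eigenvalue would force $\pi\in\alpha\mathbb Z+2\pi\mathbb Z$, which is impossible for irrational $\beta$. This proves Theorem 2(2). ∎
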